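\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\tW}{\widetilde W}
\newcommand{\bS}{\breve\Sigma}
\newcommand{\bP}{\breve\Pi}
\newcommand{\ba}{\breve{\mathbf a}}
\newcommand{\hG}{\widehat G}
\newcommand{\hH}{\widehat H}
\newcommand{\hM}{\widehat M}
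\newcommand{\fn}{\mathfrak n}

\title[Non-quasi-split groups]{Root systems, admissible sets and geometric bases \\ for non-quasi-split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary connected reductive group over a nonarchimedean local field, we give: (1) a uniform description of the \'echelonnage, Knop and Macdonald root systems in terms of the Tits index; (2) the extremal elements of the Frobenius-fixed part of every $\{\mu\}$-admissible set; and (3) a geometric basis for the center of each parahoric Hecke algebra, its relation to Kazhdan-Lusztig polynomials, and the expansion of test functions in it. Parts (1) and (3) remove the quasi-split hypothesis from theorems of Haines. The basis consists of twisted characters of a subgroup of the dual group which centralizes a principal $\SL_2$ in the dual of a minimal Levi subgroup.
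\end{abstract}

\maketitle
\tableofcontents

\section{Main results}

Let $G$ be a connected reductive group over a nonarchimedean local field $F$ with residue cardinality $q$. Let $\breve F$ be the completed maximal unramified extension of $F$. Write the Weil group as $\mathcal W_F=I\rtimes\langle\tau\rangle$, with $\tau$ a geometric Frobenius element, and let $\sigma$ denote the action of $\tau$ on the based root datum of $G$ and on the dual group $\hG$. The groups $G/\breve F$ and $G/F$ have \'echelonnage root systems $\bS\supset\bP$ and $\Sigma_0\supset\Pi_0$. The parameters of the Iwahori-Hecke algebra of $G(F)$ determine two further root systems, Knop's $\widetilde\Sigma_0$ and Macdonald's $\Sigma_1$.

In \cite{H18}, Haines identified $\bS$ with the modified norm $N'_I(\Phi)$ of the absolute root system (see \S\ref{notation}). Assuming $G$ is \emph{quasi-split}, he proved
\begin{equation}\label{qs}
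\Sigma_0^\vee=N_\sigma(\bS^\vee),\qquad \widetilde\Sigma_0^\vee=N'_\sigma(\bS^\vee).
\end{equation}
He deduced that the twisted characters of $\hG^I$ give a basis for the center $\mathcal Z(G(F),J)$ of any parahoric Hecke algebra, and that its coefficients are values of Kazhdan-Lusztig polynomials. The general case was left open (\cite[Rem.\,6.5, \S7]{H18}), and the recent article \cite{HL}, which builds on these results, also assumes $G$ is quasi-split. The formulas (\ref{qs}) cannot hold in general, since their right sides do not change under inner twisting. In this article we make no assumption on $G$.

Let $M$ be a minimal $F$-Levi subgroup, let $\bS_M\supset\bP_M$ be the corresponding standard Levi subsystem of $\bS$, and let $2\rho_M$ be the sum of its positive roots. The triple $(\bP,\bP_M,\sigma)$ is determined by the Tits index of $G$. With $T\subset M$ as in \S\ref{notation}, put
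$$
X=X_*(T)_I,\qquad X_M=X/\mathbb Z\bS_M^\vee,\qquad \Lambda=X_M^\sigma .
$$
Write $\lambda_M$ for the image in $X_M$ of $\lambda\in X$. We view $X_M\otimes\mathbb R$ as the orthogonal complement of $\bS_M^\vee$ in $X\otimes\mathbb R$.

\begin{thmx}\label{A}
The simple coroots of $\Sigma_0$ are the elements
$$
a_{\cO}^\vee=\sum_{\alpha\in\cO}\alpha^\vee_M\in\Lambda,
$$
where $\cO$ runs over the $\sigma$-orbits in $\bP\setminus\bP_M$. The corresponding simple coroot of $\widetilde\Sigma_0$ is $2a_\cO^\vee$ if exactly one of the following conditions holds, and is $a^\vee_\cO$ otherwise:
\begin{enumerate}
\item[(i)] the vectors $\alpha_M^\vee$, $\alpha\in\cO$, are not pairwise orthogonal;
\item[(ii)] $\langle 2\rho_M,\alpha^\vee\rangle$ is odd for $\alpha\in\cO$.
\end{enumerate}
These rules also determine $\Sigma_1=\Sigma_0\cup\widetilde\Sigma_0$.
\end{thmx}

The parity rule has an explanation in the dual group. Let $\varphi:\SL_2\to\hM^I$ be the principal homomorphism defined by the pinning, and set
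$$
Z=Z(\hM)^I,\qquad \hH=Z\cdot\operatorname{Cent}_{\hG^I}(\varphi(\SL_2))^\circ .
$$

\begin{thmx}\label{B}
The group $\hH^\circ$ is reductive, $Z^\circ$ is a maximal torus in it, and $\sigma$ preserves a pinning of $(\hH^\circ,Z^\circ)$. Its root system $\Psi$ satisfies $N'_\sigma(\Psi)=\widetilde\Sigma_0^\vee$.
\end{thmx}

The map $\lambda\mapsto\lambda_M$ also governs admissible sets. Let $\tW$ be the Iwahori-Weyl group of $G/\breve F$. Let $\{\mu\}$ be a geometric conjugacy class of cocharacters, and let $\bar\mu\in X$ be the image of its dominant member. The extremal elements of $\Adm(\{\mu\})\subset\tW$ were determined in \cite[Thm.\,4.2]{H18}. The part of this set relevant to functions on $G(F)$ is its intersection with $\tW^\tau=\Lambda\rtimes W_0$, the Iwahori-Weyl group of $G/F$, and this part may contain none of those elements. Write $\omega_\lambda$ for $\lambda\in\Lambda$ viewed in $\tW^\tau$.

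\begin{thmx}\label{C}
If $\sigma$ does not fix the class of $\bar\mu$ in $X/\mathbb Z\bS^\vee$, then $\Adm(\{\mu\})\cap\tW^\tau$ is empty. Otherwise, let $\mu^\natural$ be the greatest lower bound of the elements $\sigma^i\bar\mu$ in the dominance order. Then
$$
\Adm(\{\mu\})\cap\tW^\tau=\{x\in\tW^\tau \mid x\le\omega_\lambda\ \text{for some }\lambda\in W_0\,\mu^\natural_M\},
$$
and these $\omega_\lambda$ are exactly its maximal elements.
\end{thmx}

Next we turn to the center. We have $X^*(Z)=X_M$, and each dominant $\lambda\in\Lambda$ is the highest weight of an irreducible representation $E_\lambda$ of $\hH$. Extend it to $\hH\rtimes\langle\sigma\rangle$ so that $\sigma$ fixes the highest weight vectors, and put $\ch_\lambda(\chi)=\tr(\chi\sigma\,|\,E_\lambda)$ for $\chi\in Z$. An irreducible representation $\pi$ of $G(F)$ with $\pi^J\ne0$ has supercuspidal support $(M,\chi)$, where $\chi\in Z$ is viewed as a character of $\Lambda=M(F)/M(F)_1$.

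Let $\bar\fn\subset\operatorname{Lie}(\hG^I)$ be the sum of the negative root spaces outside $\operatorname{Lie}(\hM^I)$. Put $u=\varphi\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $d=\varphi(\operatorname{diag}(q^{-1/2},q^{1/2}))$, and define
\begin{equation}\label{cdef}
c(\chi)=\frac{\det(1-q^{-1}\chi d\sigma\,|\,\bar\fn^u)}{\det(1-\chi d\sigma\,|\,\bar\fn^u)} .
\end{equation}
Let $K$ be the special maximal parahoric subgroup chosen in \S\ref{param}, let $w_\lambda$ be the longest element of $W_0\omega_\lambda W_0$, and let $L$ be the parameter function on $\tW^\tau$.

\begin{thmx}\label{D}
For every parahoric subgroup $J$, there is a unique basis $\{C_{\lambda,J}\}_{\lambda\in\Lambda^+}$ of $\mathcal Z(G(F),J)$ such that $C_{\lambda,J}$ acts on each $\pi^J$ by $\ch_\lambda(\chi)$. It is related to the Bernstein functions $z_{\nu,J}$ and the Kazhdan-Lusztig polynomials of $(\tW^\tau,L)$ by
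\begin{align}
C_{\lambda,J}&=\sum_{\nu}P_{w_\nu,w_\lambda}(1)\,z_{\nu,J},\label{D1}\\
C_{\lambda,K}&=q^{-L(\omega_\lambda)/2}\sum_{\nu}P_{w_\nu,w_\lambda}(q)\,1_{K\omega_\nu K},\label{D2}
\end{align}
where $\nu$ runs over the dominant elements of $\Lambda$ with $\nu\preceq\lambda$. Moreover,
\begin{equation}\label{D3}
P_{w_\nu,w_\lambda}(q)=q^{(L(\omega_\lambda)-L(\omega_\nu))/2}\,[e^\nu]\,(\ch_\lambda/c),
\end{equation}
where $[e^\nu]$ is the coefficient of $e^\nu$ after $1/c$ is expanded in powers of the $e^{-a^\vee}$, $a\in\Pi_0$.
\end{thmx}

Finally, a representation $V$ of ${}^LG$ defines an element $Z_V*1_J$ of $\mathcal Z(G(F),J)$. Up to normalization, the test functions for Shimura varieties with parahoric level are of this form (\cite[\S7]{H14}, \cite{HaRi}).

\begin{thmx}\label{E}
For every $V$ and $J$,
$$
Z_V*1_J=\sum_{\lambda\in\Lambda^+}\tr\big(d\sigma\,\big|\,\operatorname{Hom}_{\hH}(E_\lambda,V^I)\big)\,C_{\lambda,J}.
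$$
\end{thmx}

If $G$ is quasi-split, then $M=T$, $d=1$ and $\hH=\hG^I$. In that case Theorem \ref{A} becomes (\ref{qs}), while (\ref{D1}) and Theorem \ref{E} become Theorems 7.5 and 7.12 of \cite{H18}.

Several other earlier results are close to ours. For any particular group, $\Sigma_0$ and $L$ can be read from the tables of \cite{Tits}. Projected coroot lattices appear in \cite{BFM} for the diagram automorphisms which correspond to inner forms of split groups. The principal nilpotent element of $\hM^I$ enters the description of Satake parameters in \cite{H15}, where the problem of a geometric Satake theory for non-quasi-split groups is raised. Formula (\ref{D2}) addresses that problem at the level of functions only; we prove no categorical statement. The group $\hH$ is analogous to the dual groups of real forms \cite{Nad} and of spherical varieties \cite{KS}. For unramified groups, the Lusztig-Kato formula (\ref{D3}) is due to Casselman, Cely and Hales \cite{CCH}; see also \cite{CZ}. Fixed points in admissible sets of type $A$ were studied for the symplectic involution in \cite{KR,HN}, and for rotations and minuscule $\mu$ in \cite{Fr}, in the language of bounded affine permutations.

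The paper is arranged as follows. Notation is fixed in \S\ref{notation}. Theorem \ref{A} is proved in \S\ref{roots} by reduction to seven cases of relative rank one. Theorem \ref{C} is proved in \S\ref{adm}, without case analysis. In \S\ref{dual} we prove Theorem \ref{B} and compute $c$. Theorems \ref{D} and \ref{E} are proved in \S\ref{basis} and \S\ref{test}, and the last section also contains examples.

\section{General notation}\label{notation}

If $\sigma$ is an automorphism of a reduced based root system $\Psi$, then $N_\sigma(\Psi)$ is the reduced root system whose simple roots are the sums over the $\sigma$-orbits of simple roots of $\Psi$. For $N'_\sigma(\Psi)$, the sum is doubled when the members of the orbit are not pairwise orthogonal. Both systems have Weyl group $W(\Psi)^\sigma$ (\cite[\S3]{H18}).

\subsection{Root data}
Let $A$ be a maximal $F$-split torus with centralizer $M$. Let $S\supset A$ be a maximal $\breve F$-split torus defined over $F$, with centralizer $T$. Choose an $F$-parabolic subgroup $P$ with Levi factor $M$, and an $\breve F$-Borel subgroup $B$ with $T\subset B\subset P$. These fix the positive roots. A superscript $+$ denotes positive roots or dominant elements, and $\preceq$ is the dominance order.

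Let $\breve W$ and $\breve W_M$ be the Weyl groups of $\bS$ and $\bS_M$, and let $Q^\vee$ and $Q^\vee_M$ be their coroot lattices, which are subgroups of $X$. Since $\tau(B)\subset P$, the actions of $\tau$ and $\sigma$ on $X$ differ by an element of $\breve W_M$. In particular they agree on $X_M$.

Give $Y=X\otimes\mathbb R$ an inner product invariant under $\breve W$ and $\sigma$. Let $Y_M\cong X_M\otimes\mathbb R$ be the common kernel of $\bS_M$, and let $Y_0=Y^\tau=X_*(A)\otimes\mathbb R$. Then $\bS_M$ is the set of roots vanishing on $Y_0$, and $Y_0=Y_M^\sigma$.

\subsection{Apartments}
Let $\cA$ be the apartment of $S$. We view it as an affine space under $Y$ in such a way that $t_\lambda\in\tW$ acts as translation by $\lambda\in X$. Let $W_\aff\subset\tW$ be the affine Weyl group. We use the following facts from \cite[1.10]{Tits}, \cite{Ri} and \cite[\S11]{H14}.
\begin{enumerate}
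\item[(a)] The space $\cA^\tau$ is the apartment of $A$, and its walls are its nonempty intersections with walls of $\cA$. Each alcove $\mathbf a$ of $\cA^\tau$ lies in a $\tau$-stable alcove $\ba$ of $\cA$. We use $\mathbf a$ and $\ba$ to define lengths and Bruhat orders.
\item[(b)] The group $\tW^\tau$ is the Iwahori-Weyl group of $G/F$, and $W_\aff^\tau$ is the affine Weyl group of $\Sigma_0$. Its simple reflections are the longest elements of the finite groups generated by $\tau$-orbits of simple reflections of $W_\aff$.
\item[(c)] The Iwahori-Hecke algebra of $G(F)$ is the Hecke algebra of $\tW^\tau$ with parameters $q^{L(s)}$, where $L$ is the restriction of the length function of $\tW$.
\end{enumerate}
The Bruhat order of $\tW^\tau$ is induced by that of $\tW$ (\cite[\S2]{KR}, \cite{Nan}).

The torsion subgroups of $X$ and $\Lambda$ are central and of length zero in $\tW$ and $\tW^\tau$, and every coset of the relevant coroot lattice injects into $Y$. Results stated for root data therefore apply to these groups one coset at a time (cf.\,\cite[\S8.1]{HH}).

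\subsection{Parameters}\label{param}
For a wall $H$ of $\cA^\tau$, let $L(H)$ be the number of walls of $\cA$ containing it. This function is $\tW^\tau$-invariant, and by (b) it equals $L(s_H)$ when $H$ is a wall of $\mathbf a$. Take a special point $o\in\cA^\tau$ as origin, so that the walls are the sets $\{a=k\}$ with $a\in\Sigma_0$ and $k\in\mathbb Z$. Let $L_a$ and $L'_a$ be the values of $L(\{a=k\})$ for $k$ even and $k$ odd.

Call $a$ \emph{special} if $L_a\ne L_a'$. Such a root is even on the coroot lattice, so it is a long root in a component of type $C_n$, $n\geq1$. Thus for simple roots this is Knop's notion. By definition, $\widetilde\Sigma_0$ is obtained from $\Sigma_0$ by replacing each special $a$ with $a/2$, and $\Sigma_1$ is obtained by adjoining these $a/2$.

Translating $o$ by the minuscule coweight of a component of type $C_n$ exchanges $L_a$ and $L_a'$ for its long roots and changes no other value. We may and do choose $o$ so that
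\begin{equation}\label{good}
L_a\ge L'_a\quad\text{for all }a\in\Sigma_0 .
\end{equation}
A very special vertex of a quasi-split group satisfies (\ref{good}), since it lies on a wall of $\cA$ in every direction. We take $\mathbf a$ to be the dominant alcove at $o$, identify $W_0$ with the stabilizer of $o$ in $W_\aff^\tau$, and let $K$ be the parahoric subgroup of $o$.

\section{The root systems \texorpdfstring{$\Sigma_0$, $\widetilde\Sigma_0$ and $\Sigma_1$}{over F}}\label{roots}

\subsection{The \'echelonnage root system}
An \emph{$M$-wall} is a wall of $\cA$ whose direction is given by a root in $\bS_M$. These walls are parallel to $\cA^\tau$ and do not meet $\ba$. So $\cA^\tau$ and $\ba$ lie in a single alcove $\mathbf a_M$ of the arrangement of $M$-walls.

Let $W_{M,\aff}$ be the group generated by the reflections in $M$-walls, and let $\tW_M\subset\tW$ be the preimage of $\breve W_M$. Then $\tW_M=W_{M,\aff}\rtimes\Omega_M$, where $\Omega_M$ is the stabilizer of $\mathbf a_M$. This gives a $\tau$-equivariant isomorphism $X_M\to\Omega_M$, $\nu\mapsto\omega_\nu$, characterized by
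\begin{equation}\label{omega}
\omega_{\lambda_M}\in W_{M,\aff}\,t_\lambda\qquad(\lambda\in X).
\end{equation}

\begin{lemma}\label{transl}
The elements of $\tW^\tau$ which act on $\cA^\tau$ by translations are the $\omega_\nu$ with $\nu\in\Lambda$. The translation vector of $\omega_\nu$ is the image of $\nu$ in $Y_0$. Consequently $\mathbb Z\Sigma_0^\vee=(Q^\vee/Q_M^\vee)^\sigma$.
\end{lemma}

\begin{proof}
The pointwise stabilizer of $Y_0$ in $\breve W$ is $\breve W_M$, so the elements in question form the group $\tW_M^\tau$. They preserve $\cA^\tau$, hence $\mathbf a_M$. Thus $\tW_M^\tau=\Omega_M^\tau\cong\Lambda$. If $\nu=\lambda_M$, then by (\ref{omega}) the translation vector of $\omega_\nu$ lies in $\lambda+\mathbb R\bS_M^\vee$. It also lies in $Y_0\subset Y_M$, so it is the projection of $\lambda$ to $Y_M$. Finally, $\omega_\nu\in W_\aff$ if and only if $\lambda\in Q^\vee$.
\end{proof}

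\begin{prop}\label{coroots}
The simple coroots of $\Sigma_0$ are the $a_\cO^\vee$. The root $a_\cO$ is a positive multiple of $\alpha|_{Y_0}$ for $\alpha\in\cO$.
\end{prop}

\begin{proof}
We compare bases, as in \cite[\S6.2]{H18}. The $\alpha^\vee_M$ with $\alpha\in\bP\setminus\bP_M$ form a basis of $Q^\vee/Q^\vee_M$ permuted by $\sigma$. By Lemma \ref{transl}, the $a^\vee_\cO$ form a basis of $\mathbb Z\Sigma_0^\vee$.

Since $Y_0=Y_M^\sigma$, the restriction $\alpha|_{Y_0}$ depends only on the orbit of $\alpha$, and the restrictions attached to the various orbits are linearly independent. They cut out the dominant chamber of $Y_0$, so they are positive multiples of the simple roots of $\Sigma_0$. Now $a_\cO^\vee$ is $|\cO|$ times the orthogonal projection of $\alpha^\vee$ to $Y_0$, so it is a positive multiple of the corresponding simple coroot. Two positively proportional primitive vectors of a lattice are equal.
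\end{proof}

\subsection{Relative rank one}\label{rankone}
Fix an orbit $\cO$ and put $a=a_\cO$. The roots of $\bS$ whose restriction to $Y_0$ lies in $\mathbb Ra$ form the subsystem with base $\bP_M\cup\cO$. Its irreducible components meeting $\cO$ are permuted cyclically by $\sigma$, and in the same way by $\tau$. Let $f$ be their number and let $R$ be one of them. Let $\cA_R$ be the quotient of $\cA$ by the common kernel of $R$. Then $\tau^f$ preserves the alcove of $\cA_R$ containing the image of $\ba$, so it acts on the extended Dynkin diagram of $R$.

\begin{prop}\label{table}
The data above are given by one of the following rows, in Bourbaki's notation, and $(L_a,L'_a)=(fl,fl')$. Here $r$ is the order of $\sigma^f$ on $R$, and $m=-\langle2\rho_M,\alpha^\vee\rangle$ for $\alpha\in\cO$.
\begin{center}\upshape\small
\begin{tabular}{c|l|l|l|c|c|c}
 &$R$&$\tau^f$ on the extended diagram&$\cO\cap R$&$r$&$(l,l')$&$m$\\ \hline
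1&$A_{2n-1}$&rotation of order $n\geq 1$&$\alpha_n$&1&$(n,n)$&$2n-2$\\
2&$A_2$&reflection&$\alpha_1,\alpha_2$&2&$(3,1)$&0\\
3&$A_3$&reflection with no fixed node&$\alpha_1,\alpha_3$&2&$(3,3)$&1\\
4&$C_2$&order 2&$\alpha_2$&1&$(2,1)$&1\\
5&$C_3$&order 2&$\alpha_2$&1&$(3,2)$&3\\
6&$D_4$&order 4&$\alpha_2$&2&$(4,1)$&3\\
7&$D_5$&order 4&$\alpha_2$&1&$(4,3)$&5
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
The map $\cA\to\prod_{i=0}^{f-1}\cA_{\tau^iR}$ is surjective and $\tau$-equivariant, and $\tau$ has finite order on $\cA$. By averaging, $\cA^\tau$ maps onto $\cA_R^{\tau^f}$. The restrictions of $R$ to $Y_0$ span $\mathbb Ra$, so $\cA_R^{\tau^f}$ is a line. Therefore $\tau^f$ has exactly two orbits on the nodes of the extended diagram.

The exceptional types are excluded, because their diagrams carry at least three distinct marks. In types $B_n$ ($n\ge3$), $C_n$ ($n\ge4$) and $D_n$ ($n\ge6$), the full automorphism group has at least three orbits. In types $D_4$ and $D_5$ the four end nodes must form one orbit. In type $A$ the diagram is a polygon. A rotation with two orbits gives row 1, and the remaining symmetries with two orbits give rows 2 and 3. This establishes the first two columns.

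The line $\cA_R^{\tau^f}$ meets the alcove in a segment. At each endpoint, the simple affine roots of one orbit vanish and those of the other do not. So the numbers $l\geq l'$ of $R$-walls through the endpoints are the numbers of positive roots of the two subdiagrams, as listed. The endpoints pull back to consecutive walls of $\cA^\tau$ with direction $a$, and the $f$ components contribute equally to $L$. With (\ref{good}), this gives $(L_a,L_a')=(fl,fl')$.

A direction vector $\xi$ of the line is found by requiring the gradients of the simple affine roots in each orbit to agree on it. In the seven rows we get
\begin{gather*}
(1,-1,\dots,1,-1),\quad(1,0,-1),\quad(1,0,-1,0),\\
(1,-1),\quad(1,0,-1),\quad(0,1,-1,0),\quad(0,1,0,-1,0).
\end{gather*}
In each row $\xi$ and $-\xi$ are conjugate under $W(R)$. One of them is dominant for $R\cap\bS^+$, and $\cO\cap R$ consists of the simple roots which do not vanish on it. Moving $\xi$ into the dominant chamber gives $\cO\cap R$, and hence $m$.

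Finally, $r$ is the order of the linear part of $\tau^f$ in $\operatorname{Aut}(R)/W(R)$. The diagram automorphisms with linear part in $W(R)$ are the rotations in type $A$. They form a Klein four-group in type $D_4$ and a cyclic group of order four in type $D_5$. This gives $r$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
The first assertion is Proposition \ref{coroots}. By Proposition \ref{table}, $a_\cO$ is special exactly in rows 2, 4, 5, 6 and 7. For $\alpha\in\cO\cap R$ the vector $\alpha_M^\vee$ lies in the span of $R^\vee$, so condition (i) can be tested inside $R$. It holds exactly in rows 2 and 3; in row 3 the two vectors are $(1,-\frac12,-\frac12,0)$ and $(0,\frac12,\frac12,-1)$. Condition (ii) holds exactly in rows 3 to 7. So $a_\cO$ is special if and only if exactly one of (i) and (ii) holds. \qed

\section{Rational elements in admissible sets}\label{adm}

\subsection{Reduction to the \texorpdfstring{$\sigma$}{sigma}-fixed case}
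For $\lambda\in X^+$, let $\Adm(\lambda)$ be the set of $x\in\tW$ with $x\le t_{w\lambda}$ for some $w\in\breve W$. Let $\mathcal C\subset Y$ be the closed dominant chamber. We need three known results.
\begin{enumerate}
\item[(A1)] $\Adm(\{\mu\})=\Adm(\bar\mu)$ (\cite[Thm.\,4.2]{H18}).
\item[(A2)] Let $x\in\Adm(\lambda)$ and $w\in\breve W$. If $x(v)-v\in w\mathcal C$ for some $v\in\ba$, then $x\le t_{w\lambda}$. This is \cite[Cor.\,4.4]{HH}, since the hypothesis places $x\ba$ in the acute cone of direction $w$.
\item[(A3)] For each $x\in\tW$ there is a finite set $D(x)\subset X$ such that, for all $\lambda\in X^+$, we have $x\in\Adm(\lambda)$ if and only if $\delta\preceq\lambda$ for every $\delta\in D(x)$ (\cite[Prop.\,4.12]{Sch}).
\end{enumerate}

All elements of $\Adm(\bar\mu)$ have the same class as $\bar\mu$ in $\tW/W_\aff=X/Q^\vee$. This proves the first assertion of Theorem \ref{C}.

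Suppose now that this class is $\sigma$-fixed. The ordered set $\bar\mu+Q^\vee$ is isomorphic to $\mathbb Z^{\bP}$, so $\mu^\natural$ exists, and it is $\sigma$-fixed. Given $\alpha\in\bP$, choose $i$ such that $\alpha^\vee$ does not occur in $\sigma^i\bar\mu-\mu^\natural$. Then $\langle\alpha,\mu^\natural\rangle\ge\langle\alpha,\sigma^i\bar\mu\rangle\ge0$, so $\mu^\natural$ is dominant. By (A3), $\Adm(\mu^\natural)=\bigcap_i\Adm(\sigma^i\bar\mu)$. Since $\tau\Adm(\lambda)=\Adm(\sigma\lambda)$, we obtain
\begin{equation}\label{reduce}
\Adm(\{\mu\})\cap\tW^\tau=\Adm(\mu^\natural)\cap\tW^\tau .
\end{equation}

\subsection{Folding onto \texorpdfstring{$\mathbf a_M$}{the alcove of M}}
For an alcove $\mathbf b$ of $\cA$, let $\le_{\mathbf b}$ be the Bruhat order on alcoves based at $\mathbf b$. It has two standard properties.
\begin{enumerate}
\item[(B1)] Suppose no wall separating $\mathbf b'$ from $\mathbf b$ separates $\mathbf b$ from $\mathbf c$ or from $\mathbf d$. Then $\mathbf c\le_{\mathbf b}\mathbf d$ if and only if $\mathbf c\le_{\mathbf b'}\mathbf d$.
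\item[(B2)] Suppose a wall $H$ of $\mathbf b$ separates $\mathbf b$ from $\mathbf d$ but not from $\mathbf c$. Then $\mathbf c\le_{\mathbf b}\mathbf d$ implies $\mathbf c\le_{\mathbf b}s_H\mathbf d$.
\end{enumerate}
The first says that $x_1\le x_2$ is equivalent to $yx_1\le yx_2$ when lengths add in both products. The second is the lifting property.

For an alcove $\mathbf d$, let $p(\mathbf d)$ be its unique $W_{M,\aff}$-conjugate inside $\mathbf a_M$. It is reached by repeatedly reflecting in a wall of $\mathbf a_M$ which separates the current alcove from $\mathbf a_M$. Such a wall also separates that alcove from $\ba$, so
\begin{equation}\label{down}
p(\mathbf d)\le_{\ba}\mathbf d .
\end{equation}

Fix $\xi\in Q^\vee\cap Y_0$ on which no root outside $\bS_M$ vanishes. A wall which is not an $M$-wall then has an \emph{upper} side, toward which $\xi$ points. We say $\mathbf b$ is \emph{below} $\mathbf c$ if $\mathbf b\subset\mathbf a_M$ and if $\mathbf c$ is on the upper side of every such wall separating $\mathbf b$ from $\mathbf c$. For any $\mathbf b\subset\mathbf a_M$ and any $\mathbf c$, the alcove $\mathbf b-n\xi$ is below $\mathbf c$ for all large integers $n$.

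The next lemma is a relative of the monotonicity of parabolic projections for the semi-infinite Bruhat order (cf.\,\cite{INS}).

\begin{lemma}\label{fold}
Suppose $\mathbf c\subset\mathbf a_M$, and suppose $\ba$ is below $\mathbf c$, $\mathbf d$ and $p(\mathbf d)$. If $\mathbf c\le_{\ba}\mathbf d$, then $\mathbf c\le_{\ba}p(\mathbf d)$.
\end{lemma}

\begin{proof}
We first show that, for any alcove $\mathbf e$, the relation $\mathbf c\le_{\mathbf b}\mathbf e$ does not depend on $\mathbf b$, provided $\mathbf b$ is below $\mathbf c$ and $\mathbf e$. Given two such alcoves $\mathbf b_1,\mathbf b_2$, choose $\mathbf b'$ below both. A wall separating $\mathbf b'$ from $\mathbf b_i$ is not an $M$-wall, since both alcoves lie in $\mathbf a_M$. It has $\mathbf b_i$ on its upper side, so it cannot separate $\mathbf b_i$ from $\mathbf c$ or $\mathbf e$. Now (B1) gives the claim. Denote the common relation by $\mathbf c\le_\xi\mathbf e$.

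Suppose $\mathbf c\le_\xi\mathbf e$, and let $H$ be a wall of $\mathbf a_M$ separating $\mathbf a_M$ from $\mathbf e$. Choose an alcove $\mathbf b\subset\mathbf a_M$ having $H$ as a wall. Then $H$ is also a wall of $\mathbf b-n\xi$, and for large $n$ this alcove is below $\mathbf c$, $\mathbf e$ and $s_H\mathbf e$. By (B2), $\mathbf c\le_\xi s_H\mathbf e$. Starting from $\mathbf e=\mathbf d$ and iterating, we get $\mathbf c\le_\xi p(\mathbf d)$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Write $\lambda=\mu^\natural$ and $\nu=\lambda_M\in\Lambda$. For $w\in W_0\subset W_\aff^\tau$, let $\dot w\in\breve W$ be its linear part. It preserves $Y_0$ and hence $\bS_M$. Conjugating (\ref{omega}) by $w$ shows that
\begin{equation}\label{p}
\omega_{w\nu}\ba=p(t_{\dot w\lambda}\ba).
\end{equation}
By (\ref{down}), $\omega_{w\nu}\le t_{\dot w\lambda}$. Together with (\ref{reduce}), this gives the inclusion $\supseteq$.

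Conversely, let $x\in\Adm(\lambda)\cap\tW^\tau$ and fix $v\in\mathbf a$. The vector $x(v)-v$ lies in $Y_0$, so it lies in $\dot w\mathcal C$ for some $w\in W_0$. By (A2), $x\le t_{\dot w\lambda}$. Take
$$
\xi=\dot w\sum_{\alpha\in\bS^+\setminus\bS_M}\alpha^\vee .
$$
Every root which is positive on $\xi$ is nonnegative on $\dot w\mathcal C$. Hence $\ba$ is below every alcove which meets $v+\dot w\mathcal C$. This applies to $x\ba$ and to $t_{\dot w\lambda}\ba$.

It also applies to $\omega_{w\nu}\ba$. Indeed, by Lemma \ref{transl} this alcove contains $v+\dot w\nu$. The image of $\nu$ in $Y_0$ is the average of $\breve W_M\lambda$, and it lies in $\mathcal C$ because $\breve W_M$ permutes $\bS^+\setminus\bS_M$.

The alcove $x\ba$ meets $\cA^\tau$, so it lies in $\mathbf a_M$. Lemma \ref{fold} and (\ref{p}) now give $x\le\omega_{w\nu}$. Finally, the $\omega_{w\nu}$ all have the same length in $\tW^\tau$, so each of them is maximal. \qed

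\section{The centralizer of the principal \texorpdfstring{$\SL_2$}{SL2} of \texorpdfstring{$\hM$}{the dual Levi}}\label{dual}

\subsection{On the root system of \texorpdfstring{$\hH$}{H}}
By \cite[Prop.\,5.1, Cor.\,5.3]{H18}, the group $\hG^{I,\circ}$ is reductive with root system $\bS^\vee$, and it inherits a $\sigma$-stable pinning from $\hG$. The homomorphism $\varphi$ is fixed by $\sigma$ and is principal in the Levi subgroup $\hM^{I,\circ}$.

The group $\hH^\circ$ is reductive, being the connected centralizer of a reductive subgroup. The centralizer of $Z^\circ$ in $\operatorname{Lie}(\hG^I)$ is $\operatorname{Lie}(\hM^I)$, whose $\SL_2$-invariants are $\operatorname{Lie}(Z)$. So $Z^\circ$ is a maximal torus of $\hH^\circ$. An element of $\hH^\circ$ normalizing $Z^\circ$ normalizes $\hM^{I,\circ}$, and by conjugacy of maximal tori in $\hM^{I,\circ}$ it acts on $Z^\circ$ like an element of $\breve W$. Hence $W(\Psi)$ acts orthogonally on $Y_M$.

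For $a\in\Sigma_0$, let $\fn_a\subset\operatorname{Lie}(\hG^I)$ be the sum of the root spaces of those $\beta^\vee\in\bS^\vee$ with $\beta|_{Y_0}\in\mathbb R_{>0}a$. Equivalently, it is the sum of the $Z^\circ$-weight spaces whose weights project into $\mathbb R_{>0}a^\vee\subset Y_0$. It is stable under $\hM^I$ and $\sigma$. The weights of $Z$ on $\bigoplus_{a>0}\fn_a^{\SL_2}$ form a $\sigma$-stable positive system $\Psi^+$. Its members are nonnegative integral combinations of the $\alpha^\vee_M$, $\alpha\in\bP\setminus\bP_M$.

For $a=a_\cO$, in the notation of \S\ref{rankone}, we have $\fn_a=\bigoplus_{i=0}^{f-1}\sigma^i\fn_R$, where $\fn_R$ is the part coming from $R^\vee$. Grade $\fn_R$ by giving degree one to each $\alpha^\vee_M$ with $\alpha\in\cO\cap R$. Let $S_k$ be the irreducible $\SL_2$-module of dimension $k$.

\begin{lemma}\label{modules}
In the rows of Proposition \ref{table}, the module $\fn_R$ is as follows.
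\begin{center}\upshape\small
\begin{tabular}{c|l|l}
&degree $1$&degree $2$\\ \hline
1&$S_1\oplus S_3\oplus\dots\oplus S_{2n-1}$&$0$\\
2&$S_1\oplus S_1$&$S_1^-$\\
3&$S_2\oplus S_2$&$S_1$\\
4&$S_2$&$S_1$\\
5&$S_2\oplus S_4$&$S_1$\\
6&$S_2\oplus S_4\oplus S_2^-$&$S_1$\\
7&$S_2\oplus S_4\oplus S_6$&$S_1$
\end{tabular}
\end{center}
In rows \textup{2} and \textup{3}, $\sigma^f$ exchanges the two summands of degree one. It acts by $-1$ on the summands marked with a minus sign, and trivially on all the others.
\end{lemma}

\begin{proof}
In rows 1, 2 and 3, $\fn_R$ consists of the strictly block upper triangular matrices with block sizes $(n,n)$, $(1,1,1)$ and $(1,2,1)$. In rows 2 and 3 the part of degree two is spanned by $[X_1,X_2]$ and by $[[X_1,X_2],X_3]$, where the $X_i$ form the pinning. The diagram involution acts on these vectors by $-1$ and $+1$, respectively.

In rows 4 to 7, the Lie algebra with root system $R^\vee$ is $\mathfrak{so}_{k+4}$ with $k=1,3,4,6$. The Levi subalgebra is $\mathfrak{gl}_2\times\mathfrak{so}_k$, and $\fn_R=(\mathbb C^2\otimes\mathbb C^k)\oplus\wedge^2\mathbb C^2$. Under $\varphi$ the space $\mathbb C^2$ is $S_2$, while $\mathbb C^k$ is $S_1$, $S_3$, $S_3\oplus S_1$ and $S_5\oplus S_1$, respectively. In row 6 we may assume, by triality, that $\sigma^f$ exchanges $\alpha_3$ and $\alpha_4$. It is then conjugation by the reflection which is $-1$ on the line $S_1\subset\mathbb C^4$. The Clebsch-Gordan rule gives the table.
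\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Psi^+_\cO$ be the set of weights on $\fn_a^{\SL_2}$ for $a=a_\cO$. It consists of the roots in $\Psi^+$ which involve only the $\alpha_M^\vee$ with $\alpha\in\cO$. So its indecomposable elements are simple roots of $\Psi$.

In row 2, $\Psi^+_\cO$ is a positive system of type $A_2^f$. Its simple roots form one $\sigma$-orbit, with modified norm $2a^\vee$, and $\sigma$ permutes the corresponding vectors of the pinning of $\hG^{I,\circ}$.

In the other rows, $\fn_R^{\SL_2}$ is a line on which $\sigma^f$ acts trivially. So $\Psi_\cO^+$ is one $\sigma$-orbit of $f$ pairwise orthogonal simple roots, and we can choose root vectors permuted by $\sigma$. The sum over this orbit is $a^\vee$ in rows 1 and 3, and $2a^\vee$ in rows 4 to 7.

We have found $|\Pi_0|$ orbits of simple roots of $\Psi$. There are no others, because the orbit sums of simple roots are linearly independent elements of $(Q^\vee/Q_M^\vee)^\sigma$, which has rank $|\Pi_0|$. Hence $\sigma$ preserves a pinning of $\hH^\circ$. The modified norm is $2a^\vee$ exactly in the rows where $a$ is special. So $N'_\sigma(\Psi)$ and $\widetilde\Sigma_0^\vee$ are reduced root systems with the same base in the Euclidean space $Y_0$, and they coincide.
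\end{proof}

\subsection{On highest weight representations}\label{hw}
The character group of $Z/Z(\hG)^I$ is $Q^\vee/Q_M^\vee$, which is free. Hence $Z=Z(\hG)^IZ^\circ$ and $\hH=Z(\hG)^I\hH^\circ$. Also $Z\cap\hH^\circ=Z^\circ$, since a maximal torus of $\hH^\circ$ is its own centralizer. An irreducible representation of $\hH$ therefore amounts to an irreducible representation of $\hH^\circ$ together with a compatible character of the central subgroup $Z(\hG)^I$. It follows, as in \cite[Lem.\,5.5]{H18}, that these representations $E_\lambda$ are indexed by the $\Psi$-dominant $\lambda\in X^*(Z)=X_M$. By Theorem \ref{B}, an element of $\Lambda$ is $\Psi$-dominant if and only if it is $\Sigma_0$-dominant.

\subsection{The function \texorpdfstring{$c$}{c}}
Define $c_a$ by (\ref{cdef}) with $\fn_a$ in place of $\bar\fn$, so that $c=\prod_{a<0}c_a$.

\begin{prop}\label{cfun}
For every $a\in\Sigma_0$,
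$$
c_a=\frac{(1-q^{-(L_a+L'_a)/2}e^{a^\vee})(1+q^{-(L_a-L_a')/2}e^{a^\vee})}{1-e^{2a^\vee}} .
$$
\end{prop}

\begin{proof}
By Theorem \ref{B} and \cite[Prop.\,4.1(c)]{H15}, each $w\in W_0=W(\Psi)^\sigma$ has a $\sigma$-fixed representative in $\hH^\circ$. This representative commutes with $\varphi$ and carries $\fn_a$ to $\fn_{wa}$. So we may assume $a=a_\cO$.

For a scalar $t$ we have
$$
\det(1-t\chi d\sigma\,|\,\fn_a^u)=\det(1-t^f\chi'd^f\sigma^f\,|\,\fn_R^u),\qquad \chi'=\chi\,\sigma(\chi)\cdots\sigma^{f-1}(\chi).
$$
The product of the $\alpha_M^\vee(\chi')$ over $\alpha\in\cO\cap R$ is $\theta:=e^{a^\vee}(\chi)$. Replacing $q$ by $q^f$, we may therefore assume $f=1$.

A summand $S_k$ on which $\chi\sigma$ acts by a scalar $z$ contributes the factor
$$
g_k(z)=\frac{1-q^{-(k+1)/2}z}{1-q^{-(k-1)/2}z}.
$$
We now use Lemma \ref{modules}. In row 1 the product of the $g_{2j-1}(\theta)$ telescopes to $(1-q^{-n}\theta)/(1-\theta)$. In rows 2 and 3 we get
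\begin{align*}
g_1(\sqrt\theta)\,g_1(-\sqrt\theta)\,g_1(-\theta)&=\frac{(1-q^{-2}\theta)(1+q^{-1}\theta)}{1-\theta^2},\\
g_2(\sqrt\theta)\,g_2(-\sqrt\theta)\,g_1(\theta)&=\frac{1-q^{-3}\theta}{1-\theta}.
\end{align*}
In rows 4, 5 and 7 we get, with $k=1,2,3$,
$$
g_2(\theta)\,g_4(\theta)\cdots g_{2k}(\theta)\,g_1(\theta^2)=\frac{(1-q^{-(2k+1)/2}\theta)(1+q^{-1/2}\theta)}{1-\theta^2}.
$$
Row 6 is row 5 multiplied by $g_2(-\theta)$, which replaces $1+q^{-1/2}\theta$ with $1+q^{-3/2}\theta$. Each result agrees with the pair $(l,l')$ in Proposition \ref{table}.
\end{proof}

\begin{Remark}
Proposition \ref{cfun} is a form of the known relation between Hecke algebra parameters and adjoint $L$-factors; compare \cite{Op,So}. We have given a direct proof because we need this precise normalization, for all $G$.
\end{Remark}

\section{The geometric basis}\label{basis}

\subsection{The Bernstein isomorphism and three formulas}
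We identify $M(F)/M(F)_1$ with $\Lambda$ by the Kottwitz homomorphism. After conjugation, we may assume $J$ contains the Iwahori subgroup $J_0$ of $\mathbf a$. By \cite[\S11]{H14} and \cite{Ro}, there is an isomorphism
$$
b_J:\mathbb C[\Lambda]^{W_0}\xrightarrow{\ \sim\ }\mathcal Z(G(F),J)
$$
such that $b_J(h)$ acts on $\pi^J$ by $h(\chi)$ when $\pi$ has supercuspidal support $(M,\chi)$. These scalars determine $b_J(h)$. The map $b_{J_0}$ is the restriction of Bernstein's homomorphism $e^\nu\mapsto\Theta_\nu$. We have $b_J(h)=b_{J_0}(h)*1_J$, and $b_K^{-1}$ is the Satake isomorphism. By definition, $z_{\nu,J}=b_J(\sum_{\nu'\in W_0\nu}e^{\nu'})$.

For $\lambda\in\Lambda^+$, let
$$
s_\lambda=\sum_{w\in W_0}w\Big(e^\lambda\prod_{a\in\widetilde\Sigma_0^+}(1-e^{-a^\vee})^{-1}\Big)
$$
be the Weyl character for the root system $\widetilde\Sigma_0^\vee$. We use the following three theorems.

\begin{theorem}[Jantzen {\cite[Satz 9]{Jan}}; see {\cite[Thm.\,7.7]{H18}}]\label{jantzen}
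Let $\sigma$ be a pinned automorphism of finite order of a complex connected reductive group with root system $\Psi$. Let $E$ be the irreducible representation with $\sigma$-fixed highest weight $\lambda$, with $\sigma$ acting trivially on its highest weight line. Then $\sum_{\nu=\sigma\nu}\tr(\sigma\,|\,E(\nu))\,e^\nu$ is the Weyl character of highest weight $\lambda$ for $N'_\sigma(\Psi)$.
\end{theorem}

\begin{theorem}[Knop {\cite[Thm.\,6.2, Cor.\,6.4]{Kn}}]\label{knop}
Assume \textup{(\ref{good})}. For $\lambda\in\Lambda^+$,
$$
b_{J_0}(s_\lambda)*1_K=q^{-L(\omega_\lambda)/2}\sum_{x\le w_\lambda}P_{x,w_\lambda}(q)\,1_{J_0xJ_0}.
$$
For $\nu\in\Lambda^+$, the coefficient of $e^\nu$ in $s_\lambda$ is $P_{w_\nu,w_\lambda}(1)$.
\end{theorem}

Knop's hypothesis is spelled out in the remark following his Theorem 6.2. It requires $L(s_0)<L(s_a)$ for each special simple root $a$, where $s_0$ is the simple affine reflection in the same component. This is (\ref{good}).

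\begin{theorem}[Macdonald {\cite[Thm.\,4.1.2]{Mac}}; see {\cite[Thm.\,4.2]{Cas}}]\label{macd}
For $\nu\in\Lambda^+$, let $R_\nu=b_K^{-1}(q^{-L(\omega_\nu)/2}1_{K\omega_\nu K})$. Let $c$ be the product over $a<0$ of the right sides in Proposition \ref{cfun}. Then
$$
R_\nu=\frac1{n_\nu}\sum_{w\in W_0}w(e^\nu c),\qquad n_\nu=\sum_{w\in W_0,\ w\nu=\nu}q^{-L(w)} .
$$
\end{theorem}

By Proposition \ref{cfun}, this $c$ is the function (\ref{cdef}).

\subsection{Proof of Theorem \ref{D}}
The first step follows \cite[\S7.3]{H18}, with $\hH$ in place of $\hG^I$. Only $\sigma$-fixed weights contribute to $\tr(\chi\sigma\,|\,E_\lambda)$. By Theorem \ref{B}, we may apply Theorem \ref{jantzen} to $\hH^\circ$, and it gives
$$
\ch_\lambda=s_\lambda .
$$
The $s_\lambda$ form a basis of $\mathbb C[\Lambda]^{W_0}$, so the elements $C_{\lambda,J}=b_J(s_\lambda)$ form the required basis. Formulas (\ref{D1}) and (\ref{D2}) follow from Theorem \ref{knop}.

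For (\ref{D3}) we use the usual orthogonality argument. By (\ref{D2}),
\begin{equation}\label{tri}
\ch_\lambda=\sum_{\nu\preceq\lambda}q^{(L(\omega_\nu)-L(\omega_\lambda))/2}P_{w_\nu,w_\lambda}(q)\,R_\nu .
\end{equation}
In particular, $R_\nu$ is $e^\nu$ plus a combination of $e^\eta$ with $\eta\prec\nu$.

If $a$ is not special, then $1/c_a=(1-e^{a^\vee})/(1-q^{-L_a}e^{a^\vee})$. If $a$ is special, then $L_a\pm L_a'>0$. So the expansion of $1/c$ has constant term $1$ and converges absolutely on the compact group $\operatorname{Hom}(\Lambda,S^1)$. Integrating over this group with total mass one, define a Hermitian form on $\mathbb C[\Lambda]^{W_0}$ by
$$
(h_1,h_2)=\frac1{|W_0|}\int h_1\,\overline{h_2}\,|c|^{-2}.
$$
The function $|c|^2=\prod_{a\in\Sigma_0}c_a$ is $W_0$-invariant, so Theorem \ref{macd} gives
$$
n_\nu\,(h,R_\nu)=\int h\,e^{-\nu}c^{-1}=[e^\nu](h/c).
$$
Thus $n_\nu(R_\nu,R_\nu)=1$, and $(R_\eta,R_\nu)=0$ unless $\nu\preceq\eta$. Since the form is Hermitian, the $R_\nu$ are pairwise orthogonal. So the coefficient of $R_\nu$ in any $h$ is $[e^\nu](h/c)$. Comparing with (\ref{tri}) proves (\ref{D3}). \qed

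\begin{Remark}
The choice (\ref{good}) is needed. Suppose $G$ has relative rank one, $W_0=\{1,s\}$, and $L(s)<L(s_0)$. Then $w_{a^\vee}=ss_0s$, and a direct computation gives $P_{s,ss_0s}=1+q^{L(s)}$. But $\ch_{a^\vee}=e^{a^\vee}+e^{-a^\vee}$ has no constant term, so (\ref{D1}) fails for this special point.
\end{Remark}

\section{On test functions for general groups and parahoric level}\label{test}

\subsection{Proof of Theorem \ref{E}}
Let $V$ be an algebraic representation of ${}^LG$, with $\mathcal W_F$ acting through a finite quotient. Then $V^I$ is a representation of $\hG^I\rtimes\langle\sigma\rangle$. By definition, $Z_V*1_J$ is the element of $\mathcal Z(G(F),J)$ which acts on $\pi^J$ by $\tr(s(\pi)\sigma\,|\,V^I)$, where $s(\pi)$ is the Satake parameter of \cite{H15}.

If $\pi$ has supercuspidal support $(M,\chi)$, then by its construction in \cite[\S\S8--9]{H15}, $s(\pi)$ is represented by $\chi\delta^{-1/2}$. Here $\delta$ is the modulus character of a Borel subgroup of the quasi-split inner form of $M$. As an element of $\widehat T^I$, the character $\delta^{-1/2}$ is $d$ or $d^{-1}$, depending on conventions. These two elements are conjugate in $\varphi(\SL_2)$, which commutes with $\chi\sigma$. So $Z_V*1_J$ acts on $\pi^J$ by
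\begin{equation}\label{scalar}
\tr(\chi d\sigma\,|\,V^I).
\end{equation}

The group $\varphi(\SL_2)$ commutes with $\hH\rtimes\langle\sigma\rangle$. By \S\ref{hw},
$$
V^I=\bigoplus_{\lambda}E_\lambda\otimes\operatorname{Hom}_{\hH}(E_\lambda,V^I),
$$
where $\lambda$ runs over the $\Psi$-dominant elements of $X_M$ and $\SL_2$ acts on the second factors. The operator $\chi d\sigma$ carries the summand indexed by $\lambda$ to the one indexed by $\sigma\lambda$. So only the $\lambda\in\Lambda^+$ contribute to (\ref{scalar}), and each contributes $\ch_\lambda(\chi)\tr(d\sigma\,|\operatorname{Hom}_{\hH}(E_\lambda,V^I))$. The theorem now follows from Theorem \ref{D}. \qed

\subsection{Positivity and support}
Put $[k]=q^{(k-1)/2}+q^{(k-3)/2}+\dots+q^{(1-k)/2}$, the trace of $d$ on $S_k$. The first corollary is immediate from Theorem \ref{E}.

\begin{cor}
Suppose $G$ is an inner form of a split group and $\mathcal W_F$ acts trivially on $V$. Then the coefficient of $C_{\lambda,J}$ in $Z_V*1_J$ is $\sum_km_k[k]$, where $m_k\geq 0$ is the multiplicity of $E_\lambda\otimes S_k$ in $V$.
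\end{cor}

Now suppose $\{\mu\}$ is defined over $F$. Let $V_\mu$ be the irreducible representation of $\hG$ with highest weight $\mu$, extended to ${}^LG$ so that $\mathcal W_F$ fixes the highest weight vectors.

\begin{cor}
The support of $Z_{V_\mu}*1_{J_0}$, viewed in $\tW^\tau$, is contained in $\Adm(\{\mu\})\cap\tW^\tau$ and contains all the maximal elements of that set.
\end{cor}

\begin{proof}
By (\ref{scalar}), $Z_{V_\mu}*1_{J_0}=\sum_{\nu\in\Lambda^+}\gamma_\nu z_{\nu,J_0}$, where $\gamma_\nu$ is the trace of $d\sigma$ on the $\nu$-weight space of $Z$ in $V_\mu^I$. If $\gamma_\nu\ne0$, then $\bar\mu_M-\nu$ is a $\sigma$-fixed nonnegative integral combination of the $\alpha_M^\vee$. Hence $\nu\preceq\bar\mu_M$ by Theorem \ref{A}.

The canonical basis of $V_\mu$ consists of weight vectors and is permuted by pinned automorphisms \cite{Lus}. Its $I$-orbit sums form a basis of $V_\mu^I$ which is permuted by $\sigma$ and consists of eigenvectors for $Z$ and $d$. So each $\gamma_\nu$ is a sum of powers of $q^{1/2}$, and the highest weight vector shows that $\gamma_{\bar\mu_M}>0$.

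By the alcove walk formula \cite{Go}, $\Theta_\eta$ is supported on $\{x\le\omega_\eta\}$ and is nonzero at $\omega_\eta$. If $\nu\prec\bar\mu_M$ is dominant and $\eta\in W_0\nu$, then $\omega_\eta<\omega_\lambda$ for some $\lambda\in W_0\bar\mu_M$ (see the last part of the proof of \cite[Thm.\,4.2]{H18}). The corollary now follows from Theorem \ref{C}.
\end{proof}

\noindent{\bf Examples.} (1) Let $G=\GL_m(D)$, where $D$ is a central division algebra of dimension $n^2$ over $F$. The standard representation of $\hG=\GL_{mn}$ is $\mathbb C^m\otimes S_n$, and $\hH=\GL_m$. For $V=\wedge^k\mathbb C^{mn}$, the dual Cauchy identity gives
$$
Z_V*1_J=\sum_\lambda \mathsf s_{\lambda^t}\big(q^{(n-1)/2},q^{(n-3)/2},\dots,q^{(1-n)/2}\big)\,C_{\lambda,J}.
$$
Here $\lambda$ runs over the partitions of $k$ with at most $m$ rows and $n$ columns, and $\mathsf s_{\lambda^t}$ is the Schur polynomial of the transposed partition.

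(2) Let $G$ be the non-split form of $\mathrm{SO}_{2n+1}$, $n\geq2$. Then $\hH=\mathrm{Sp}_{2n-2}\times\{\pm1\}$. For the standard representation $V$ of $\mathrm{Sp}_{2n}$ we get $Z_V*1_J=C_{\lambda,J}+[2]\,C_{\epsilon,J}$, where $E_\lambda$ is the standard representation of $\mathrm{Sp}_{2n-2}$ and $E_\epsilon$ is the nontrivial character of $\{\pm1\}$.

\end{document}
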